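\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\set}[2]{\left\{ #1 : #2 \right\}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rest}{\!\restriction\!}

\begin{document}

\title{Prime idempotents and $\w^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22A15, 54D80. Secondary: 03E05, 54D35}
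\keywords{idempotent ultrafilter, trivial sums property, weak $P$-set, lonely point, maximal group, independent linked family}

\begin{abstract}
An idempotent ultrafilter $p$ on $\N$ can always be written as $(n+p)+(-n+p)$ with $n \in \Z$. It has the \emph{trivial sums property} if it is not a sum of two free ultrafilters in any other way. The classical examples are the strongly summable ultrafilters, whose existence cannot be proved in ZFC.

We prove in ZFC that idempotents with the trivial sums property exist. This comes from an analogue, for idempotents, of Kunen's theorem on weak $P$-points: there is an idempotent $p$ such that every countable subset of $\N^*$ with $p$ in its closure contains a translate of $p$. The construction works in every infinite group, and it embeds whole semigroups in the same way. In particular, $\Z \times F$ is isomorphic to a maximal subgroup of $\beta\N$ for every countable free group $F$.
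\end{abstract}

\maketitle

\section{Introduction}

This paper is about how far an idempotent ultrafilter can be separated, algebraically and topologically, from the rest of $\N^* = \beta\N \setminus \N$. There are two obvious limits. If $p+p = p$, then $p = (n+p)+(-n+p)$ for every $n \in \Z$. Also, $p$ is an accumulation point of its own orbit $\Z+p$, so it is not a weak $P$-point. We show that ZFC imposes no further factorizations and no further countable accumulation.

\begin{maintheorem}
There is an idempotent $p \in \N^*$ such that
\begin{enumerate}
\item $p$ is not in the closure of any countable subset of $\N^* \setminus (\Z+p)$;
\item if $u,v \in \N^*$ and $u+v = p$, then $u = n+p$ and $v = -n+p$ for some $n \in \Z$.
\end{enumerate}
\end{maintheorem}

Property (2) is the \emph{trivial sums property}; it says that $p$ is as close to prime as an idempotent can be. Hindman and Strauss obtained such idempotents from Martin's Axiom in \cite{HS95} (see also \cite{HPS}), and Fern\'andez-Bret\'on showed in \cite{FB} that every strongly summable ultrafilter on $\N$ has this property. But strongly summable ultrafilters give rise to $P$-points (see \cite[Chapter 12]{HS}), and by a theorem of Shelah there may be none of those (see \cite{CG}). To our knowledge, the existence of an idempotent satisfying (2) was not previously known in ZFC.

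Several weaker forms of (2) are known in ZFC. Protasov constructed \emph{strongly right maximal} idempotents, for which $u+p = p$ implies $u = p$ (see \cite{Pr}). Zelenyuk constructed left maximal idempotents in \cite{Z13}, and idempotents that are both left maximal and strongly right maximal in \cite{Z17}. Brian and Verner connected these questions with weak $P$-sets. They adapted Kunen's construction from \cite{Ku} to find a minimal left ideal $L$ that is a weak $P$-set, and deduced that $u+v \in L$ implies $v \in L$ for $u,v \in \N^*$ (see \cite{BV}, and \cite{Br} for other semigroups). Their theorem locates the right factor $v$ in a set of size $2^{\cont}$. The Main Theorem determines both factors, up to translation.

In Section~\ref{sec:systems} we develop a version of Kunen's method that respects a semigroup operation. In Section~\ref{sec:construction} we use it to build ultrafilters on the finite subsets of $\w$. It costs little to build, instead of a single idempotent, a copy of any countable, weakly cancellative semigroup with a natural splitting property, so we work in that generality.

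Section~\ref{sec:applications} transfers the result to arbitrary infinite groups and contains the applications. Besides the Main Theorem, we show that an idempotent can be a lonely point of $\N^*$, and that $\Z \times F$ occurs as a maximal subgroup of $\beta\N$ for each countable free group $F$.

\section{Preliminaries}\label{sec:prelims}

For a discrete group $G$, we write $\beta G$ for the space of ultrafilters on $G$ and $G^*$ for the subspace of free ultrafilters. The product in $\beta G$ is given by
$$A \in uv \iff \set{g \in G}{g^{-1}A \in v} \in u.$$
Thus $uv$ is the limit of $gv$ along $u$, and $u \mapsto uv$ is continuous. We regard $\beta\N$ as a subsemigroup of $(\beta\Z,+)$. The integers are central in $\beta\Z$, and $\Z + \N^* = \N^*$. A closed set $L \sub G^*$ is a \emph{weak $P$-set} if it misses the closure of every countable subset of $G^* \setminus L$.

We need two standard facts; see Chapters 1--3 of \cite{HS}.
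\begin{itemize}
\item Every compact Hausdorff right topological semigroup $S$ contains an idempotent $e$ such that $eSe$ is a group.
\item If $D,E \sub \beta G$ are countable and $\cl D \cap E = D \cap \cl E = \emptyset$, then $\cl D \cap \cl E = \emptyset$.
\end{itemize}

Let $\FIN$ be the set of nonempty finite subsets of $\w$, and let $\FIN_0 = \FIN \cup \{\emptyset\}$. We write $a<z$ if every element of $a$ is less than every element of $z$. For $A \sub \FIN$ and $a \in \FIN_0$, put
$$A/a = \set{z \in \FIN}{a<z \text{ and } a \cup z \in A}.$$
A \emph{tail filter} is a proper filter on $\FIN$ containing all of the sets $\FIN_{\geq k} = \set{x \in \FIN}{\min x \geq k}$. The product of two tail filters is the tail filter
$$\F \cdot \G = \set{A \sub \FIN}{\set{x \in \FIN}{A/x \in \G} \in \F}.$$
This product is monotone in both arguments. It makes the space $\delta\FIN$ of tail ultrafilters a compact right topological semigroup; in fact, binary expansions identify $\delta\FIN$ with the subsemigroup $\bigcap_k \cl{2^k\N}$ of $\beta\N$. For $a \in \FIN_0$ and $p \in \delta\FIN$, we let $ap$ denote the free ultrafilter $\set{A \sub \FIN}{A/a \in p}$.

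Call a countable semigroup $Q$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(Q1)] For all $r,s \in Q$, each of the equations $tr = s$ and $rt = s$ has only finitely many solutions $t$.
\item[(Q2)] If $S_q$, $q \in Q$, are pairwise disjoint nonempty closed subsets of a compact Hausdorff right topological semigroup and $S_qS_r \sub S_{qr}$ for all $q,r$, then there are $p_q \in S_q$ with $p_qp_r = p_{qr}$ for all $q,r$.
\end{enumerate}
The finite admissible semigroups are the finite \emph{absolute coretracts} studied by Zelenyuk (see \cite{Z01}, \cite{Z16}).

\begin{proposition}\label{prop:free}
Every countable free group, including the trivial group, is admissible.
\end{proposition}
\begin{proof}
Only (Q2) needs an argument. Choose an idempotent $e$ in the compact semigroup $S_1$ such that $eS_1e$ is a group. Then $H = \bigcup_{q} eS_qe$ is a semigroup with identity $e$. If $u \in eS_qe$ and $v \in eS_{q^{-1}}e$, then $uv$ and $vu$ belong to $eS_1e$, so $u$ is invertible in $H$. Hence $H$ is a group. Since $eS_qe \sub S_q$, sending $eS_qe$ to $q$ defines a homomorphism of $H$ onto $Q$. It has a homomorphic section because $Q$ is free.
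\end{proof}

An admissible semigroup $Q$ is fixed throughout the next two sections. For the Main Theorem it suffices to take $Q$ trivial, in which case all subscripts from $Q$ can be ignored.

\section{Independent systems of filters}\label{sec:systems}

As in \cite{Ku} and \cite{BV}, we will enlarge a filter in $\cont$ steps, using an independent family to keep the recursion from ending too soon. This device goes back to Posp\'i\v{s}il \cite{Po}. Two difficulties arise when the result is to be an idempotent.

First, we cannot simply add a given set or its complement, since the filters must stay compatible with the product. Instead we consider an entire countably generated compatible filter, and either add all of it or make it impossible to add later. Only at the end, using (Q2), will we see that every set has been decided.

Second, Kunen's conclusion is false for idempotents, and must be weakened just enough to allow for the orbit. We will attach numerical marks to the elements of $\w$, and cut each finite set at the places where its marks reach a new maximum. The sets added to the filter impose conditions only at these cuts. A finite set with constant marks has no interior cuts, and this is why independence survives.

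The marks are a form of Kunen's independent linked family. We obtain them by a variation of Simon's coding, as presented in \cite{BV}. The superscripts $i$ below are called \emph{rows}.

\begin{lemma}\label{lem:marks}
There are functions $\ell : \w \to Q$ and $f^i_\alpha : \w \to \w$, for $i,\alpha<\cont$, such that:
\begin{enumerate}
\item If $i < \cont$ and $\Gamma \sub \cont$ has $n$ elements, where $1 \leq n < \w$, then for all but finitely many $d \in \w$ there is some $\alpha \in \Gamma$ with $f^i_\alpha(d) \geq n$.
\item Suppose $i_1,\dots,i_l$ are distinct, $\Gamma_1,\dots,\Gamma_l \sub \cont$, $|\Gamma_j| \leq m_j < \w$ for each $j$, and $q \in Q$. Then there are infinitely many $d$ such that $\ell(d) = q$ and $f^{i_j}_\alpha(d) = m_j$ for all $j$ and all $\alpha \in \Gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\cont$ with $2^\w$, and list $Q$ as $q_0,q_1,\dots$, possibly with repetitions. In place of $\w$ we use the set of all $d = (k,j,\mu,\psi)$ such that $j \leq k < \w$, $\mu : 2^k \to \{0,\dots,k\}$, $\psi : 2^k \to \mathcal P(2^k)$, and $|\psi(s)| \leq \mu(s)$ for every $s \in 2^k$. Each $k$ occurs in only finitely many such tuples. Put $\ell(d) = q_j$ and
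$$f^i_\alpha(d) = \begin{cases} \mu(i \rest k) & \text{if } \alpha \rest k \in \psi(i \rest k), \\ k & \text{otherwise.}\end{cases}$$

For (1), suppose that $k \geq n$ and that the members of $\Gamma$ have distinct restrictions to $k$. If one of these restrictions is outside $\psi(i \rest k)$, the corresponding value is $k \geq n$. Otherwise all the values equal $\mu(i \rest k) \geq |\psi(i \rest k)| \geq n$.

For (2), take any sufficiently large $k$. The sequences $i_j \rest k$ are then distinct, so we may prescribe $\mu(i_j \rest k) = m_j$ and $\psi(i_j \rest k) = \set{\alpha \rest k}{\alpha \in \Gamma_j}$, as well as $\ell(d) = q$.
\end{proof}

Fix such functions. For $x = \{d_1<\dots<d_n\} \in \FIN$, let $\pi(x) = \ell(d_1) \cdots \ell(d_n)$. Then $\pi(x \cup z) = \pi(x)\pi(z)$ whenever $x<z$.

A \emph{system} is a family $\F = \langle \F_q : q \in Q \rangle$ of tail filters such that
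$$\pi^{-1}(q) \in \F_q \quad \text{and} \quad \F_{qr} \sub \F_q \cdot \F_r \qquad \text{for all } q,r \in Q.$$
Since $\F_q \cdot \F_r$ is a filter, the inclusion need only be checked on generators of $\F_{qr}$. We write $\F \sub \G$ if $\F_q \sub \G_q$ for every $q$, and we put $\F_* = \bigcap_q \F_q$. The union of a chain of systems is a system.

A \emph{cell} is a finite set $c$ of triples $(i,\Gamma,m)$, with distinct rows $i$, such that $\Gamma \sub \cont$ and $|\Gamma| \leq m < \w$. Let $[c]$ be the set of $x \in \FIN$ such that
$$f^i_\alpha(d) = m \quad \text{for all } (i,\Gamma,m) \in c, \ \alpha \in \Gamma, \text{ and } d \in x.$$
The requirement is placed on \emph{every} element of $x$, so $[c]$ is closed under unions. If $c$ and $c'$ have no row in common, then $c \cup c'$ is a cell and $[c \cup c'] = [c] \cap [c']$. A system $\F$ is \emph{independent over} $I \sub \cont$ if every member of every $\F_q$ meets $[c]$ for every cell $c$ whose rows lie in $I$.

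\begin{lemma}\label{lem:start}
There is a system that is independent over $\cont$.
\end{lemma}
\begin{proof}
Let $\F_q$ be generated by the sets $\pi^{-1}(q) \cap \FIN_{\geq k}$. By Lemma~\ref{lem:marks}(2), each of these contains a singleton from each $[c]$. This is a system because $\pi(x \cup z) = \pi(x)\pi(z)$ for $x<z$.
\end{proof}

The next two lemmas are the two kinds of steps in our recursion. Each uses up finitely many rows.

\begin{lemma}\label{lem:decide}
Let $\F$ be a system independent over $I$, and let $\T$ be any system. There is a system $\G \supseteq \F$, independent over a cofinite subset of $I$, such that either $\T \sub \G$ or, for some $q$, a member of $\G_q$ is disjoint from a member of $\T_q$.
\end{lemma}
\begin{proof}
Suppose first that $A \cap B \cap [c] \neq \emptyset$ for all $q \in Q$, $A \in \F_q$, $B \in \T_q$, and all cells $c$ with rows in $I$. Let $\G_q$ be generated by $\F_q \cup \T_q$. Then $\G$ is a system by the monotonicity of the product, and it is independent over $I$.

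Otherwise, fix $q,A,B,c$ with $A \cap B \cap [c] = \emptyset$. For every $r \in Q$, let $\G_r$ be generated by $\F_r$ and $[c]$. Each member of $\G_r$ meets $[c']$ whenever the rows of $c'$ lie in $I$ and do not occur in $c$. For $x \in [c]$ we have $[c]/x \supseteq \set{z \in [c]}{x<z}$, so $[c] \in \G_r \cdot \G_s$ for all $r,s$. Thus $\G$ is a system, and $A \cap [c] \in \G_q$ is disjoint from $B$.
\end{proof}

Fix a row $i$ for the moment, and write $f_\alpha$ for $f^i_\alpha$. An \emph{$\alpha$-cut} of $x \in \FIN$ is a pair $(a,z) \in \FIN_0 \times \FIN$ such that
$$x = a \cup z, \qquad a<z, \qquad f_\alpha(d) < f_\alpha(\min z) \text{ for every } d \in a.$$
In particular, $(\emptyset,x)$ is always an $\alpha$-cut of $x$. An \emph{array} is a family $W = \langle W_{m,a} : m \in \w,\ a \in \FIN_0 \rangle$ of subsets of $\FIN$. For $n \in \w$, an array $W$, a set $A \sub \FIN$, and $s \in Q$, define subsets of $\FIN$ as follows.
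\begin{itemize}
\item $x \in M_\alpha(n)$ if $f_\alpha(d) \geq n$ for every $d \in x$.
\item $x \in R_\alpha(W)$ if $z \in W_{f_\alpha(\min z),\,a}$ for every $\alpha$-cut $(a,z)$ of $x$.
\item $x \in L_\alpha(A,s)$ if $a \in A$ for every $\alpha$-cut $(a,z)$ of $x$ with $a \neq \emptyset$ and $\pi(z) = s$.
\end{itemize}
The sets $R_\alpha$ will control right factors and the sets $L_\alpha$ will control left factors.

\begin{lemma}\label{lem:cuts}
Let $\F$ be a system independent over $I$, and let $i \in I$. Let $\G_q$ be generated by $\F_q$ together with all the sets
$$M_\alpha(n), \qquad R_\alpha(W), \qquad L_\alpha(A,s)$$
defined from row $i$, where $\alpha < \cont$, $n \in \w$, $W$ is an array of members of $\F_*$, $A \in \F_*$, and $s \in Q$. Then $\G$ is a system, and it is independent over $I \setminus \{i\}$.
\end{lemma}
\begin{proof}
We start with independence, which also shows that the filters are proper. Take $B \in \F_q$, a cell $c$ with rows in $I \setminus \{i\}$, and finitely many of the new generators. Let $\Gamma$ be the set of their indices $\alpha$. Choose $m \geq |\Gamma|$ at least as large as every $n$ that occurs among them, and let $c' = c \cup \{(i,\Gamma,m)\}$.

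If $x \in [c']$ and $\alpha \in \Gamma$, then the only $\alpha$-cut of $x$ is $(\emptyset,x)$. So $x$ belongs to all the chosen sets $M_\alpha(n)$ and $L_\alpha(A,s)$, and it belongs to $R_\alpha(W)$ if and only if $x \in W_{m,\emptyset}$. The intersection of $B$ with the finitely many relevant sets $W_{m,\emptyset}$ is in $\F_q$, and hence meets $[c']$. This proves independence.

Now fix $q,r \in Q$. We must show that each new generator belongs to $\G_q \cdot \G_r$. For $M_\alpha(n)$ this holds because it is closed under unions. For the others, fix $\alpha$, and for $x \in \FIN$ let
$$N_x = \set{z \in \FIN}{x<z,\ \pi(z) = r,\ \max f_\alpha[x] < \min f_\alpha[z]}.$$
Then $N_x \in \G_r$. If $z \in N_x$, the $\alpha$-cuts of $x \cup z$ are exactly the pairs of the following two kinds:
\begin{enumerate}
\item[(i)] $(a,\,y \cup z)$, where $(a,y)$ is an $\alpha$-cut of $x$;
\item[(ii)] $(x \cup b,\,w)$, where $(b,w)$ is an $\alpha$-cut of $z$.
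\end{enumerate}

Consider $R_\alpha(W)$. Define arrays $W'$ and $W^x$ by
$$W'_{m,a} = \set{y \in \FIN}{W_{m,a}/y \in \F_r}, \qquad W^x_{m,b} = W_{m,\,x \cup b}.$$
For each $t \in Q$ we have $W_{m,a} \in \F_{tr} \sub \F_t \cdot \F_r$, so $W'_{m,a} \in \F_t$. Thus $W'$ and $W^x$ are arrays of members of $\F_*$. Let $x \in R_\alpha(W')$. By (i) and (ii),
$$R_\alpha(W)/x \ \supseteq \ N_x \cap R_\alpha(W^x) \cap \bigcap_{(a,y)} \bigl( W_{f_\alpha(\min y),\,a}/y \bigr),$$
where $(a,y)$ ranges over the finitely many $\alpha$-cuts of $x$. Each set in the last intersection is in $\F_r$, because $x \in R_\alpha(W')$. Hence $R_\alpha(W)/x \in \G_r$. Since $R_\alpha(W') \in \G_q$, we get $R_\alpha(W) \in \G_q \cdot \G_r$.

Finally, consider $L_\alpha(A,s)$. By (Q1), the sets $T_1 = \set{t}{tr = s}$ and $T_2 = \set{t}{ts = r}$ are finite. Since $A \in \F_{qt} \sub \F_q \cdot \F_t$ for every $t$, the set
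$$X = A \cap \bigcap_{t \in T_1} L_\alpha(A,t) \cap \bigcap_{t \in T_2} \set{x}{A/x \in \F_t}$$
belongs to $\G_q$. Let $x \in X$. Then $A_x = (A/x) \cup \pi^{-1}[Q \setminus T_2]$ belongs to $\F_*$. It suffices to show that
$$L_\alpha(A,s)/x \ \supseteq \ N_x \cap L_\alpha(A_x,s).$$
So let $z$ belong to the right side, and take an $\alpha$-cut of $x \cup z$ whose first part is nonempty and whose second part is mapped to $s$ by $\pi$. We check that its first part is in $A$. If the cut is of kind (i), then $\pi(y)r = s$, so $x \in L_\alpha(A,\pi(y))$ and therefore $a \in A$. If it is of kind (ii) with $b = \emptyset$, its first part is $x \in A$. If it is of kind (ii) with $b \neq \emptyset$, then $b \in A_x$ and $\pi(b)s = \pi(z) = r$. Hence $b \in A/x$, that is, $x \cup b \in A$.
\end{proof}

\section{Prime semigroups from ZFC}\label{sec:construction}

We can now prove the combinatorial form of our result.

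\begin{theorem}\label{thm:FIN}
There are $p_q \in \delta\FIN$, for $q \in Q$, with $\pi^{-1}(q) \in p_q$ and $p_q \cdot p_r = p_{qr}$ for all $q,r$, such that the following hold. Here $p_* = \bigcap_q p_q$.
\begin{enumerate}
\item Let $D$ be a countable set of free ultrafilters on $\FIN$, none of the form $ap_t$ with $a \in \FIN_0$ and $t \in Q$. Then no $p_q$ is in the closure of $D$.
\item For every $A \in p_*$ and $r \in Q$ there is $B \in p_*$ such that
$$\set{a \in \FIN}{B \in ap_r} \sub A.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Call a system \emph{countably generated} if each of its filters is. There are at most $\cont$ such systems; list them as $\langle \T^\xi : \xi < \cont \rangle$. We define an increasing sequence of systems $\F^\xi$ and a decreasing sequence of sets $I_\xi \sub \cont$, for $\xi < \cont$, such that $\F^\xi$ is independent over $I_\xi$ and $|\cont \setminus I_\xi| \leq |\xi| + \aleph_0$.

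Start with the system from Lemma~\ref{lem:start} and with $I_0 = \cont$. At limit stages take the union of the systems and the intersection of the sets of rows. To pass from $\xi$ to $\xi+1$, first apply Lemma~\ref{lem:cuts} to $\F^\xi$ and some row $i_\xi \in I_\xi$, and then apply Lemma~\ref{lem:decide} to the resulting system and $\T^\xi$. Each successor step removes finitely many rows, so the recursion continues through all $\xi < \cont$. Let $\F$ be the union of the $\F^\xi$.

Let $S_q$ be the set of ultrafilters extending $\F_q$. These are pairwise disjoint nonempty closed subsets of $\delta\FIN$, and $S_q \cdot S_r \sub S_{qr}$ because $\F$ is a system. By (Q2), choose $p_q \in S_q$ with $p_q \cdot p_r = p_{qr}$ for all $q,r$.

\begin{claim}
$p_q = \F_q$ for every $q$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $A \in p_q$. Choose a countable family $\mathcal A$ of subsets of $\FIN$ that contains $A$, every $\pi^{-1}(r)$ and every $\FIN_{\geq k}$, and is closed under the operations
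$$C \mapsto C/x \quad (x \in \FIN), \qquad C \mapsto \set{x}{C/x \in p_s} \quad (s \in Q).$$
Let $\T_r$ be the filter generated by $\mathcal A \cap p_r$. If $C \in \mathcal A \cap p_{rs}$, then $\set{x}{C/x \in p_s}$ belongs to $\mathcal A \cap p_r$, and $C/x \in \mathcal A \cap p_s$ for each $x$ in this set. So $\T$ is a countably generated system, say $\T = \T^\xi$. For every $r$, both $\T_r$ and $\F^{\xi+1}_r$ are contained in $p_r$, so they have no disjoint members. By Lemma~\ref{lem:decide}, $\T \sub \F^{\xi+1}$. In particular, $A \in \F_q$.
\end{proof}

Since $Q$ is countable and $\cont$ has uncountable cofinality, the Claim shows that every countable subset of $p_*$ is contained in some $\F^\xi_*$.

For (1), fix $q$. Discarding the members of $D$ that lie outside a neighborhood of $p_q$, we may assume that all of them contain $\pi^{-1}(q)$. We may also assume $D \neq \emptyset$, and write $D = \set{u_n}{n \geq 1}$.

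Let $n \geq 1$ and $a \in \FIN_0$. By (Q1), there are only finitely many $t$ with $\pi^{-1}(q) \in ap_t$. For each such $t$, choose a member of $ap_t$ that is not in $u_n$. Let $C_{n,a}$ be the union of these finitely many sets and $\FIN \setminus \pi^{-1}(q)$. Then $C_{n,a} \notin u_n$, while $C_{n,a} \in ap_t$ for \emph{every} $t$. The latter says that $C_{n,a}/a \in p_*$. Define an array by
$$W_{0,a} = \FIN, \qquad W_{m,a} = \bigcap_{1 \leq n \leq m} (C_{n,a}/a) \quad (m \geq 1).$$
Choose $\xi$ such that all of its entries belong to $\F^\xi_*$, and use the notation of Lemma~\ref{lem:cuts} for the row $i_\xi$. Then $R_\alpha(W) \in p_q$ for every $\alpha < \cont$.

We show that $u_n$ contains $R_\alpha(W)$ for fewer than $n$ values of $\alpha$. Let $\Gamma \sub \cont$ have $n$ elements. By Lemma~\ref{lem:marks}(1), there is $k$ such that every $d \geq k$ satisfies $f_\alpha(d) \geq n$ for some $\alpha \in \Gamma$. Suppose that $x \in \bigcap_{\alpha \in \Gamma} R_\alpha(W)$ and $x \not\sub k$. Let $d = \min(x \setminus k)$ and choose $\alpha \in \Gamma$ with $f_\alpha(d) \geq n$. Let $d'$ be the least element of $x$ with $f_\alpha(d') \geq n$, and let $a = x \cap d'$. Then $(a, x \setminus a)$ is an $\alpha$-cut of $x$, and $a \sub k$ because $d' \leq d$. Therefore
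$$x \setminus a \in W_{f_\alpha(d'),\,a} \sub C_{n,a}/a,$$
which means that $x \in C_{n,a}$. We have proved
$$\bigcap_{\alpha \in \Gamma} R_\alpha(W) \ \sub \ \mathcal P(k) \cup \bigcup_{a \sub k} C_{n,a}.$$
The right side is a finite union of sets outside the free ultrafilter $u_n$, so the left side is not in $u_n$.

Consequently there is some $\alpha < \cont$ such that $R_\alpha(W)$ belongs to no $u_n$. This proves (1).

For (2), choose $\xi$ with $A \in \F^\xi_*$, use the row $i_\xi$, fix any $\alpha$, and let $B = L_\alpha(A,r)$. Then $B \in p_*$. Suppose $a \in \FIN$ and $B \in ap_r$. Take $n > \max f_\alpha[a]$. The set $(B/a) \cap \pi^{-1}(r) \cap M_\alpha(n)$ belongs to $p_r$, so it has an element $z$. Then $(a,z)$ is an $\alpha$-cut of $a \cup z \in B$ and $\pi(z) = r$. Hence $a \in A$.
\end{proof}

\begin{remark}\label{rem:many}
There are $2^{\cont}$ families as in Theorem~\ref{thm:FIN}. To see this, split the rows into two sets $I,J$ of size $\cont$. Given $h : J \to \{1,2\}$, enlarge the initial system by the sets $[\{(i,\{0\},h(i))\}]$ for $i \in J$. As in Lemma~\ref{lem:decide}, the result is a system independent over $I$, and the recursion can start from it. Different functions $h$ put disjoint sets into the filters.
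\end{remark}

\section{Applications to algebra and topology}\label{sec:applications}

Let $G$ be an infinite group. Call a sequence $\langle g_d : d < \w \rangle$ in $G$ \emph{sparse} if no $g_d$ is a product of at most $3d$ factors from $\set{g_e^{\pm 1}}{e<d}$, the empty product included. This excludes only finitely many values of $g_d$, so every one-to-one sequence has a sparse subsequence. Given a sparse sequence, define $\varphi : \FIN_0 \to G$ by $\varphi(\{d_1<\dots<d_n\}) = g_{d_1} \cdots g_{d_n}$ and $\varphi(\emptyset) = 1$.

\begin{lemma}\label{lem:sparse}
The map $\varphi$ is one-to-one. If $g \in G$ and $g \neq 1$, then $g\,\varphi[\FIN_{\geq k}] \cap \varphi[\FIN_{\geq k}] = \emptyset$ for some $k$.
\end{lemma}
\begin{proof}
The second assertion is clear if $g$ is not in the subgroup generated by the $g_d$. So let $g$ be a product of at most $k$ factors from $\set{g_e^{\pm 1}}{e<k}$; for $g = 1$ take $k = 0$. Suppose $g\varphi(y) = \varphi(z)$, where $y,z \in \FIN_0$ have no elements below $k$. If $y \neq z$, let $d$ be the largest element of their symmetric difference. Cancelling the factors with index above $d$ and solving for $g_d$, we express $g_d$ as a product of at most $k+2d \leq 3d$ factors from $\set{g_e^{\pm 1}}{e<d}$. This is impossible, so $y = z$ and $g = 1$. Both assertions follow.
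\end{proof}

We use $\varphi$ to identify $\FIN_0$ with a subset of $G$, and ultrafilters on $\FIN$ with ultrafilters on $G$ containing $\FIN$. Since $\varphi(a \cup z) = \varphi(a)\varphi(z)$ for $a<z$, the products $ap$ and $p \cdot p'$ from Section~\ref{sec:prelims} agree with the products in $\beta G$.

\begin{theorem}\label{thm:groups}
Let $G$ be an infinite group, let $Q$ be an admissible semigroup, and fix a sparse sequence in $G$. There is a homomorphism $q \mapsto p_q$ from $Q$ into $G^*$, with $\varphi[\FIN] \in p_q$ for every $q$, such that the following hold. Here $E = \set{gp_q}{g \in G,\ q \in Q}$.
\begin{enumerate}
\item The map $(g,q) \mapsto gp_q$ is one-to-one.
\item If $D \sub G^* \setminus E$ is countable, then $\cl D \cap E = \emptyset$.
\item If $u,v \in G^*$ and $uv = p_s$, then there are $g \in G$ and $t,r \in Q$ with
$$u = p_tg, \qquad v = g^{-1}p_r, \qquad tr = s.$$
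\end{enumerate}
\end{theorem}
\begin{proof}
Take the $p_q$ from Theorem~\ref{thm:FIN}. If $gp_r = p_t$, then $g = 1$ by Lemma~\ref{lem:sparse}, and then $r = t$ because $\pi^{-1}(r) \in p_r$ and $\pi^{-1}(t) \in p_t$. This gives (1).

Left translation by an element of $G$ is a homeomorphism of $G^*$ preserving $E$. So for (2) it is enough to show that $p_q \notin \cl D$. This follows by applying Theorem~\ref{thm:FIN}(1) to the members of $D$ that contain $\FIN$.

For (3), note first that for any $w \in G^*$ the set
$$D_w = \set{hw}{h \in G \text{ and } \FIN \in hw}$$
is a countable subset of $G^*$. Indeed, if $\FIN$ belongs to both $hw$ and $h'w$, then $h^{-1}\FIN$ meets $h'^{-1}\FIN$, so $h'h^{-1}$ lies in the countable set $\FIN \cdot \FIN^{-1}$.

Now $p_s = uv$ is in the closure of $Gv$ and contains $\FIN$, so $p_s \in \cl{D_v}$. By (2), $D_v$ meets $E$. Thus $v = g^{-1}p_r$ for some $g$ and $r$. Put $u' = ug^{-1}$. Then $u' \in G^*$ and $u'p_r = p_s$. It remains to show that $u' = p_t$ for some $t$ with $tr = s$.

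Apply Theorem~\ref{thm:FIN}(1) to $D_{p_r} \setminus \set{ap_t}{a \in \FIN_0,\ t \in Q}$. We obtain $B_0 \in p_s$, with $B_0 \sub \FIN$, such that whenever $B_0 \in hp_r$, the ultrafilter $hp_r$ has the form $ap_t$ with $a \in \FIN_0$. By (1), this forces $h \in \FIN_0$.

Let $A \in p_*$, and let $B$ be given by Theorem~\ref{thm:FIN}(2) for $A$ and $r$. Since $B \cap B_0 \in p_s = u'p_r$, the set $\set{h \in G}{B \cap B_0 \in hp_r}$ belongs to $u'$. This set is contained in $A \cup \{1\}$, and $u'$ is free, so $A \in u'$. Thus $u'$ contains every member of $p_*$, and in particular $\FIN$.

Next, $\pi^{-1}(s) \in u'p_r$, so $\set{a \in \FIN}{\pi(a)r = s} \in u'$. By (Q1) there is $t$ with $tr = s$ and $\pi^{-1}(t) \in u'$. If $C \sub \FIN$ and $C \in p_t$, then $C \cup (\FIN \setminus \pi^{-1}(t))$ belongs to $p_*$ and hence to $u'$, so $C \in u'$. Therefore $u' = p_t$.
\end{proof}

Taking $G = \Z$ and $Q$ trivial gives the Main Theorem, which we now state in a fuller form. Recall that an \emph{IP set} is a subset of $\N$ containing all finite sums of some infinite increasing sequence. Following Simon, a point of $\N^*$ is \emph{lonely} if it is an accumulation point of a countable dense-in-itself set, it is not an accumulation point of any countable discrete set, and any two countable sets accumulating at it intersect. Lonely points were shown to exist in ZFC by Verner \cite{Ve}.

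\begin{theorem}\label{thm:N}
Every IP set belongs to an idempotent $p \in \N^*$ with the following properties.
\begin{enumerate}
\item If $u,v \in \N^*$ and $u+v = p$, then $u = n+p$ and $v = -n+p$ for some $n \in \Z$.
\item If $u \in \beta\N$ and either $u+p = p$ or $p+u = p$, then $u = p$.
\item For every countable $D \sub \N^* \setminus \{p\}$,
$$p \in \cl D \iff \set{n \in \N}{n+p \in D} \in p.$$
\item $p$ is a lonely point of $\N^*$.
\item The left ideal $L = \beta\N+p$ is a weak $P$-set, and for $u,v \in \N^*$ we have $u+v \in L$ if and only if $v \in L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a sparse sequence of positive integers whose finite sums lie in the given IP set, and apply Theorem~\ref{thm:groups} with $G = \Z$ and $Q$ trivial. This gives an idempotent $p \in \N^*$ satisfying (1), even for $u,v \in \Z^*$. Since the points $n+p$ are distinct, (2) follows, even for $u \in \beta\Z \setminus \{0\}$.

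For (3), let $A = \set{n \in \Z}{n+p \in D}$, and note that $0 \notin A$. By Theorem~\ref{thm:groups}(2), $p \in \cl D$ if and only if $p \in \cl{A+p} = \cl A + p$. By the previous paragraph, this holds if and only if $p \in \cl A$.

For (4), statement (3) and its translates show that $\Z+p$ is dense in itself, and that two countable sets accumulating at $p$ have a common point. Suppose that a countable set $D$ accumulates at $p$, so that $A = \set{n \in \N}{n+p \in D} \in p$. Since $p$ is idempotent, there is $n \in A$ with $A - n \in p$. By (3), $-n+D$ accumulates at $p$. So $D$ accumulates at its own point $n+p$, and is not discrete.

For (5), we have $L = \cl{\Z+p}$, since $L = \cl{\N+p}$ and $n+p = (n+p)+p \in L$ for every $n \in \Z$. If $D \sub \N^* \setminus L$ is countable, then $\cl D$ misses $\Z+p$ by Theorem~\ref{thm:groups}(2), and so $\cl D$ misses $L$ by the second fact in Section~\ref{sec:prelims}. The last assertion now follows as in \cite{BV}: if $v \in \N^* \setminus L$, then $\N+v$ is disjoint from $L$, and $u+v$ is in its closure. The converse holds because $L$ is a left ideal.
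\end{proof}

By Remark~\ref{rem:many}, every IP set in fact belongs to $2^{\cont}$ such idempotents.

Our last application concerns the maximal subgroups of $\beta\N$. Hindman and Pym showed in \cite{HP} that those in the smallest ideal contain free groups on $2^{\cont}$ generators, whereas the maximal group at an idempotent with the trivial sums property is just a copy of $\Z$. We obtain infinitely many isomorphism types between these extremes.

\begin{theorem}\label{thm:maximalgroups}
For every countable free group $F$, there is a maximal subgroup $E$ of $\beta\N$ isomorphic to $\Z \times F$. Moreover, $\N^* \setminus E$ is a two-sided ideal of $\beta\N$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:free}, we may apply Theorem~\ref{thm:groups} with $G = \Z$, $Q = F$, and a sparse sequence of positive integers. Since $\Z$ is central in $\beta\Z$, the map $(n,q) \mapsto n+p_q$ is an isomorphism of $\Z \times F$ onto $E \sub \N^*$.

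The set $E$ is invariant under translation by $\Z$. So Theorem~\ref{thm:groups}(3) shows that if $u,v \in \N^*$ and $u+v \in E$, then $u,v \in E$. These two facts together say that $\N^* \setminus E$ is an ideal of $\beta\N$. Finally, any subgroup of $\beta\N$ containing $E$ has identity $p_1$, and so lies in $\N^*$. Each of its elements $u$ satisfies $u+v = p_1$ for some $v \in \N^*$, and therefore belongs to $E$.
\end{proof}

The idempotents constructed here contain very thin sets, since they are carried by the finite sums of a sparse sequence. We do not know whether this can be avoided.

\begin{question}
Is there, in ZFC, an idempotent with the trivial sums property all of whose members are piecewise syndetic?
\end{question}

\end{document}
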